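\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[comma,authoryear]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\err{\mathrm{err}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Vlasov--Poisson equations with charges of both signs]{On measure solutions of the one-dimensional Vlasov--Poisson equations with charges of both signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-dimensional two-component Vlasov--Poisson equations, proposed by Majda, Majda and Zheng as an analogue of vortex sheets of mixed sign, have a global weak solution for arbitrary finite measures as initial data. Every limit of smooth solutions, and every zero diffusion limit, is a weak solution whose electric field is continuous at almost all times. Existence holds for any finite number of species.
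\end{abstract}

\subjclass[2020]{Primary 35Q83, 35D30; Secondary 35R06, 35Q84, 76B47}
\keywords{Vlasov--Poisson equations; signed measure; electron sheet; charge concentration; zero diffusion limit}

\maketitle

\section{Introduction}

Shear layers, cold beams and point charges are naturally described by measures with no density. To follow their evolution, one usually smooths the data, adds a little diffusion or replaces the continuum by particles, and then removes the approximation. Conservation of mass provides a limit. Whether the limit solves the original equation is a more delicate matter, because mass may gather exactly where the field it generates is singular.

For the planar Euler equations, \citet{Delort91} overcame this difficulty for vortex sheets of one sign. The one-dimensional Vlasov--Poisson equations were then put forward as a simpler model of the same phenomena; see \citet{MMZ94a} and \citet[Chapter 13]{MB02}. With a single species of particles, which corresponds to vorticity of one sign, \citet{ZM94} proved that weak solutions are stable under weak convergence and deduced their existence for measure data.

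This stability is lost when charges of both signs are present. If a group of particles concentrates at a point, the total force on the group survives in the limit, but the way it is shared between the species does not. \citet{MMZ94b} exhibited explicit weak solutions of the two-component equations whose limit is not a weak solution, and introduced a broader notion of measure-valued solution to accommodate the resulting singular screening. To our knowledge, it has remained open since then whether weak solutions exist for general measure data, and whether singular screening can arise from smooth solutions or from vanishing diffusion.

Both questions are settled here. A global weak solution exists for all finite nonnegative measures as initial data, on the line and on the circle, for any finite number of species and with no condition on moments or energy. Every limit of smooth solutions is a weak solution. For two components the same is true of every zero diffusion limit, and the electric fields converge uniformly in space, in the mean over time. Behind this convergence is an a priori bound on the net charge of short intervals, which depends on the data only through their total mass.

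Section \ref{sec:problem} sets out the equations and their representation by particle paths. The a priori bound is obtained in Section \ref{sec:estimate}, and weak stability and existence in Section \ref{sec:existence}. Section \ref{sec:special} goes through the usual regularizations and compares the results with earlier ones. The longer proofs are in the appendices.

The closest existence result that we know is due to \citet{Wei10}. He constructed global weak solutions of the one- and two-component equations for electron sheet data, with an extension to initial point charges, in such a way that concentrations of charge disappear at once. Our results cover all measures and concern every limit of the usual approximations. We also owe to \citet{GPS08} the observation that adding the interaction functionals of the two species produces a term with a sign. They used it to prove decay in time of smooth neutral plasmas, whereas we localize it at small scales.

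\section{Setting of the problem}\label{sec:problem}

Let $D=\R/\Lambda$, where $\Lambda=\{0\}$ (the line) or $\Lambda=\Z$ (the circle). Functions and measures on the circle are identified with their periodic extensions, and $|z|_D$ is the distance from $z\in\R$ to $\Lambda$. On the line put $K(z)=\frac12\sgn z$. On the circle let $K$ be the periodic function equal to $\frac12\sgn z-z$ for $|z|<1$. In both cases $K(0)=0$ and $|K|\le\frac12$. Weak convergence of measures is always tested against bounded continuous functions.

There are $N$ species, with charge to mass ratios $\kappa_i\ne0$ and signs $e_i=\sgn\kappa_i$. The absolute value of the charge of species $i$ is distributed at time $t$ according to a finite nonnegative measure $f^i_t$ on $D\times\R$, whose marginal on $D$ is $\rho^i_t$. Set
$$
\rho_t=\sum_i\rho^i_t,\qquad \sigma_t=\sum_i e_i\rho^i_t,\qquad E(t,x)=\int_D K(x-y)\,\sigma_t(dy).
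$$
Thus $\partial_xE=\sigma_t-b$, where $b=0$ on the line, and $b=\sigma_t(D)$ is a uniform background on the circle. The field is defined everywhere, and at a jump it is the average of its one-sided limits. The equations, with a diffusion coefficient $\nu\ge0$, are
\begin{equation}\label{eq:VP}
\partial_tf^i+v\,\partial_xf^i+\kappa_i\,\partial_v(Ef^i)=\nu\,\partial_v^2f^i,\qquad i=1,\dots,N.
\end{equation}
The Vlasov--Poisson equations correspond to $\nu=0$. By the \emph{two-component case} we mean $N=2$ and $\kappa_1>0>\kappa_2$.

\begin{defn}\label{def:weak}
A \emph{weak solution} of \eqref{eq:VP} is a family of weakly continuous curves $(f^i_t)_{t\ge0}$ of nonnegative measures, with constant finite masses $m_i$, such that
\begin{equation}\label{eq:weak}
\langle f^i_t,\phi\rangle=\langle f^i_0,\phi\rangle+\int_0^t\big\langle f^i_s,\;v\,\partial_x\phi+\kappa_iE(s,\cdot)\,\partial_v\phi+\nu\,\partial_v^2\phi\big\rangle\,ds
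\end{equation}
for all $i$, all $t\ge0$ and all $\phi\in C_c^\infty(D\times\R)$.
\end{defn}

Throughout, $M>0$ is an upper bound for $\sum_im_i$, common to all the solutions under discussion. Hence $|E|\le M/2$ and $|b|\le M$. Concentration of charge is measured, for $0<r\le\frac12$, by
$$
\omega(t,r)=\sup_I|\sigma_t(I)|,\qquad q(t)=\lim_{r\downarrow0}\omega(t,r)=\max_x|\sigma_t(\{x\})|,
$$
where $I$ ranges over the closed intervals of length less than $r$. The supremum does not change if the endpoints of $I$ are restricted to a dense set, so these functions are measurable. For $y<x$, the difference $E(t,x)-E(t,y)+b(x-y)$ is the average of $\sigma_t([y,x])$ and $\sigma_t((y,x))$. Therefore
\begin{equation}\label{eq:modulus}
|E(t,x)-E(t,y)|\le\omega(t,r)+Mr\qquad\text{if }|x-y|<r.
\end{equation}

\begin{defn}\label{def:diffuse}
A weak solution is \emph{diffuse} if $q(t)=0$ for almost every $t$, that is, if $E(t,\cdot)$ is continuous for almost every $t$. A sequence of weak solutions $f_n$, with diffusion coefficients $\nu_n\to0$, is a \emph{diffuse approximation} with datum $f_0$ if $f^i_{n,0}\to f^i_0$ weakly for each $i$ and
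\begin{equation}\label{eq:qn}
\lim_{n\to\infty}\int_0^Tq_n(t)\,dt=0\qquad\text{for every }T>0.
\end{equation}
\end{defn}

\begin{rem}
For a diffuse solution, \eqref{eq:weak} does not depend on the value given to the field at its jumps. Condition \eqref{eq:qn} holds trivially when each $f_n$ has a density, however large, so it gives no direct control on the atoms of the limit. Appendix \ref{app:example} shows that it cannot be dropped from the stability theorems below.
\end{rem}

We shall work with particle paths. The superposition principle of \citet[Theorem 1.1]{BRS21} implies the following. Suppose that a weakly continuous curve of probability measures on $\R^d$ solves a Fokker--Planck equation on $[0,T]$, with a constant nonnegative diffusion matrix and a locally bounded Borel drift $\beta$ such that $|\beta(t,z)\cdot z|\le C(1+|z|^2)$. Then it is the curve of marginals of a continuous solution of the corresponding martingale problem.

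\begin{lemma}\label{lem:paths}
Let $f$ be a weak solution and $T>0$. For each $i$ there is a measure $\eta^i$ of mass $m_i$ on $C([0,T];\R^2)$ whose image under $(X_t\bmod\Lambda,V_t)$ is $f^i_t$, where $(X,V)$ is the coordinate process. If $m_i>0$, then under $\eta^i/m_i$,
\begin{equation}\label{eq:paths}
X_t=X_0+\int_0^tV_s\,ds,\qquad V_t=V_0+\kappa_i\int_0^tE(s,X_s)\,ds+\sqrt{2\nu}\,B_t,
\end{equation}
where $B$ is a Brownian motion, the last term being absent if $\nu=0$. On the circle one can take $X_0\in[0,1]$.
\end{lemma}

\begin{proof}
On the line, apply the superposition principle with the drift $(v,\kappa_iE)$. On the circle, put $y=(\cos2\pi x,\sin2\pi x)$ and apply it in $\R^3$ with the drift $(2\pi vy^\perp,\kappa_iE)$, extending $E$ by zero for $|y|\neq1$. Then lift the angle.
\end{proof}

It is convenient to regard the $\eta^i$ as a single measure $\eta$ on
$$
\Omega=\{1,\dots,N\}\times C([0,T];\R^2),
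$$
and $\kappa$ and $e$ as functions on $\Omega$. Then $\sigma_t$ is the image of the signed measure $e\eta$ under $X_t\bmod\Lambda$.

\begin{lemma}\label{lem:compact}
Every diffuse approximation has a subsequence such that $f^i_{n,t}\to f^i_t$ weakly for all $i$ and $t$, where the curves $f^i$ are weakly continuous and have constant mass. For a given $T$ one may also assume that $\eta_n\to\eta$ weakly, where $\eta$ has the marginals $f^i_t$ and is carried by paths for which $X'=V$ and $V$ is Lipschitz with constant $|\kappa|M/2$.
\end{lemma}

\begin{proof}
The initial laws are tight, the fields are bounded by $M/2$ and $\nu_n\to0$. By \eqref{eq:paths}, the measures $\eta_n$ are tight and their limit points are carried by the stated paths. A diagonal extraction takes care of all $T$.
\end{proof}

Any such $f$ is called a \emph{limit} of the approximation. The question is whether it satisfies \eqref{eq:weak}.

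\section{A logarithmic bound on the concentration of charge}\label{sec:estimate}

The bound comes from estimating one quantity from above and from below. Let $H(z)=\sgn z$ on the line. On the circle, let $H$ be the odd periodic function equal to $\sgn z$ for $|z|<\frac12$. For $0<r<\frac12$, define
$$
G(t,r)=\sum_ie_i\iint_{|x-y|_D<r}H(x-y)\{E(t,x)-E(t,y)\}\,\rho^i_t(dx)\,\rho^i_t(dy),
$$
the integral being over $D\times D$. It records how strongly nearby particles of the same species are pushed apart. Two particles with bounded accelerations cannot be pushed apart for long and still remain close, and this gives an upper bound that is summable over dyadic scales.

\begin{lemma}\label{lem:upper}
There is a constant $C_0$, depending only on $M$, $T$ and the $\kappa_i$, such that every weak solution satisfies
$$
\int_\eps^{1/2}\int_0^TG(t,r)\,dt\,\frac{dr}{r}\le C_0\qquad\text{whenever }0<\eps<\tfrac12\text{ and }\eps\ge\nu.
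$$
\end{lemma}

The proof is in Appendix \ref{app:proofs}.

The field is not monotone, so the individual terms of $G$ have no sign. In the two-component case, however, they add up to an integral of squares. Put $F(t,x)=E(t,x)+bx$ for $x\in\R$, and
$$
S(t,r)=\int_D\{F(t,(x+r)-)-F(t,x)\}^2\,\rho_t(dx).
$$

\begin{lemma}\label{lem:lower}
In the two-component case, for every $t$,
\begin{align}
S(t,r)&\le2G(t,r)+\tfrac12Mq(t)^2+2M^3r, && 0<r<\tfrac12,\label{eq:SG}\\
\omega(t,r)^3&\le\frac{12}{r}\int_r^{3r}S(t,s)\,ds+Mq(t)^2, && 0<r<\tfrac16.\label{eq:omegaS}
\end{align}
\end{lemma}

\begin{proof}
We omit $t$. The function $F$ has derivative $\sigma$ and jumps $j(x)=\sigma(\{x\})$, and it takes the middle value at each jump. For any constant $c$ we therefore have the identities between measures
\begin{equation}\label{eq:chain}
d(F-c)^2=2(F-c)\,\sigma,\qquad d(F-c)^3=3(F-c)^2\sigma+\frac14\sum_xj(x)^3\delta_x.
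\end{equation}
Off the jumps they are the chain rule, and at a jump they follow by expanding the powers of $F-c\pm j/2$.

Let $\tilde G$ be obtained from $G$ by replacing $E(x)-E(y)$ with $F(x)-F(y)$, for representatives with $|x-y|<r$. Then $|G-\tilde G|\le M^3r$. Since
$$
2(\rho^1\otimes\rho^1-\rho^2\otimes\rho^2)=\sigma\otimes\rho+\rho\otimes\sigma,
$$
symmetry in $x$ and $y$ gives
\begin{align*}
\tilde G(r)&=\int_D\rho(dy)\int_{(y,y+r)}\{F(x)-F(y)\}\,\sigma(dx)\\
&\qquad+\int_D\rho(dx)\int_{(x-r,x)}\{F(x)-F(y)\}\,\sigma(dy).
\end{align*}
The inner integrals are computed from \eqref{eq:chain}, with the result
$$
\tilde G(r)=\frac12S(r)+\frac12\int_D\{F(x)-F((x-r)+)\}^2\rho(dx)-\frac14\int_Dj^2\,d\rho.
$$
This proves \eqref{eq:SG}.

Now let $I=[x,y]$ with $y-x<r$. From $|a-a'|^3\le4|a^3-a'^3|$, the second identity in \eqref{eq:chain} and $|\sigma|\le\rho$, we get, for every $c$,
$$
|\sigma(I)|^3\le4\left|(F(y+)-c)^3-(F(x-)-c)^3\right|\le12\int_I(F-c)^2\,d\rho+Mq^2.
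$$
Take $c=F(z-)$ and average over $z\in[y+r,y+2r]$. Every such $z$ lies to the right of each point of $I$, at a distance between $r$ and $3r$. Fubini's theorem then gives \eqref{eq:omegaS}.
\end{proof}

\begin{thm}\label{thm:estimate}
In the two-component case there is a constant $C_1$, depending only on $M$, $T$, $\kappa_1$ and $\kappa_2$, such that every weak solution satisfies
\begin{equation}\label{eq:estimate}
\int_\eps^{1/6}\int_0^T\omega(t,r)^3\,dt\,\frac{dr}{r}\le C_1+13M\log(1/\eps)\int_0^Tq(t)^2\,dt
\end{equation}
whenever $0<\eps<\frac16$ and $\eps\ge\nu$. In particular, a diffuse weak solution with $\nu=0$ satisfies
\begin{equation}\label{eq:dini}
\int_0^T\int_0^{1/6}\omega(t,r)^3\,\frac{dr}{r}\,dt\le C_1.
\end{equation}
\end{thm}

\begin{proof}
Since $\int_{s/3}^sr^{-2}dr=2/s$, Lemma \ref{lem:lower} gives
\begin{align*}
\int_\eps^{1/6}\omega(t,r)^3\,\frac{dr}{r}&\le24\int_\eps^{1/2}S(t,s)\,\frac{ds}{s}+Mq(t)^2\log(1/\eps)\\
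&\le48\int_\eps^{1/2}G(t,s)\,\frac{ds}{s}+24M^3+13Mq(t)^2\log(1/\eps).
\end{align*}
Integrating in time and using Lemma \ref{lem:upper}, we obtain \eqref{eq:estimate} with $C_1=48C_0+24M^3T$. For \eqref{eq:dini}, let $\eps\to0$.
\end{proof}

\section{Weak stability and existence}\label{sec:existence}

We first treat two components, where Theorem \ref{thm:estimate} makes the fields converge strongly. We then turn to an arbitrary number of species, and finally approximate general data by bounded densities.

\begin{thm}\label{thm:two}
In the two-component case, every limit $f$ of a diffuse approximation is a diffuse weak solution of the Vlasov--Poisson equations. Along the corresponding subsequence,
\begin{equation}\label{eq:strong}
\lim_{n\to\infty}\int_0^T\sup_{x\in D}|E_n(t,x)-E(t,x)|\,dt=0\qquad\text{for every }T>0.
\end{equation}
\end{thm}

\begin{proof}
Fix $0<r<\frac16$ and apply \eqref{eq:estimate} with $\eps=r$, which is allowed for large $n$. Since $\omega_n(t,\cdot)$ is nondecreasing and $q_n\le M$, condition \eqref{eq:qn} and H\"older's inequality yield
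$$
\limsup_{n\to\infty}\int_0^T\omega_n(t,r)\,dt\le\lambda(r):=\left(\frac{C_1T^2}{\log(1/(6r))}\right)^{1/3}.
$$
If the endpoints of $I$ are not atoms of $\rho_t$, then $\sigma_{n,t}(I)\to\sigma_t(I)$. Hence $\omega(t,r)\le\liminf_n\omega_n(t,r)$, and Fatou's lemma gives $\int_0^T\omega(t,r)\,dt\le\lambda(r)$. Letting $r\to0$ shows that $q=0$ almost everywhere.

Next, fix $t$ and $r$, and choose points $x_1<\dots<x_k$ which are not atoms of $\rho_t$, with consecutive gaps less than $r$. On the circle take $x_k=x_1+1$, and on the line require $\rho_t(\R\setminus[x_1,x_k])<r$. Then $E_n(t,x_l)\to E(t,x_l)$ for each $l$. We use \eqref{eq:modulus} between these points. Beyond them, on the line, the variation of each field is bounded by the remaining mass. It follows that
$$
\limsup_{n\to\infty}\Big\{\sup_x|E_n(t,x)-E(t,x)|-\omega_n(t,r)\Big\}\le\omega(t,r)+2(M+1)r.
$$
All terms are bounded, so by Fatou's lemma the upper limit of the integral in \eqref{eq:strong} is at most $2\lambda(r)+2(M+1)rT$. Letting $r\to0$ proves \eqref{eq:strong}.

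In \eqref{eq:weak} for $f_n$ we may now replace $E_n$ by $E$, at a cost tending to zero. For almost every $s$ the function $E(s,\cdot)\partial_v\phi$ is bounded and continuous. Weak convergence and dominated convergence give \eqref{eq:weak} for $f$, with $\nu=0$.
\end{proof}

With three or more species, $G$ is no longer an integral of squares. The limit can still be identified, by following the outermost particles of a concentrating group.

\begin{thm}\label{thm:many}
For any $N$, every limit $f$ of a diffuse approximation with $\nu_n=0$ is a diffuse weak solution of the Vlasov--Poisson equations. Moreover, for almost every $t$, the field $E(t,\cdot)$ vanishes at every atom of $\rho_t$.
\end{thm}

This theorem is proved in Appendix \ref{app:proofs}. It says that a concentration can persist only if it is neutral and sits at a zero of the field.

It remains to produce diffuse approximations. The next lemma is classical, and we include the short argument.

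\begin{lemma}\label{lem:regular}
If the $f^i_0$ have bounded densities with compact support, then there is a weak solution with $\nu=0$, initial value $f_0$ and $q\equiv0$.
\end{lemma}

\begin{proof}
Replace $K$ by its mollification $K_n$ at scale $1/n$, which is smooth, bounded and Lipschitz. For such a kernel, the fixed point argument of \citet{Dobrushin79}, applied to the $N$ measures together, gives a global solution in which each $f^i_{n,t}$ is the image of $f^i_0$ under the flow of $(v,\kappa_iK_n*\sigma_{n,t})$.

These flows preserve Lebesgue measure and their accelerations are bounded by $|\kappa_i|M/2$. On $[0,T]$, the densities and their supports in $v$ are therefore bounded uniformly in $n$, and so are the densities of $\rho_{n,t}$. Consequently, the functions $K*\sigma_{n,t}$ are uniformly Lipschitz and differ from $K_n*\sigma_{n,t}$ by $O(1/n)$.

Extract a limit $f$ as in Lemma \ref{lem:compact}. Its marginals have bounded densities. Thus $K_n*\sigma_{n,t}\to E(t,\cdot)$ pointwise, hence locally uniformly, and \eqref{eq:weak} follows.
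\end{proof}

\begin{thm}\label{thm:existence}
Let $D$ be the line or the circle, let $\kappa_1,\dots,\kappa_N$ be nonzero real numbers, and let $f^1_0,\dots,f^N_0$ be any finite nonnegative measures on $D\times\R$. Then the Vlasov--Poisson equations have a global weak solution with initial value $f_0$ whose field is continuous in $x$ for almost every $t$. In the two-component case this solution satisfies \eqref{eq:dini}.
\end{thm}

\begin{proof}
Approximate each $f_0^i$ weakly by bounded densities with compact support. The solutions given by Lemma \ref{lem:regular} form a diffuse approximation. By Lemma \ref{lem:compact} it has a limit, which is a diffuse weak solution by Theorem \ref{thm:many}, or by Theorem \ref{thm:two} for two components. The last assertion follows from Theorem \ref{thm:estimate}.
\end{proof}

\section{The usual regularizations as special cases}\label{sec:special}

An electron sheet is a measure carried by a curve in the $(x,v)$ plane, just as a vortex sheet is a vorticity carried by a curve in the physical plane. Under the analogy developed by \citet{MMZ94a}, smoothing the data, adding Fokker--Planck diffusion and discretizing into particles correspond to the three standard approximations of a vortex sheet. Smoothing has just been dealt with, and we now consider the other two.

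Let $\nu>0$. For a given bounded Borel field, Girsanov's theorem shows that \eqref{eq:paths} has a solution, unique in law and equivalent to the solution with no field. By Pinsker's inequality, the laws up to time $t$ produced by two fields $E$ and $\tilde E$ are at a squared total variation distance of at most $C\nu^{-1}\int_0^t\sup_x|E-\tilde E|^2ds$. Picard iteration on the field therefore gives a weak solution for all measure data. Moreover $X_t$ has a density for $t>0$, so every weak solution is diffuse. Theorem \ref{thm:two} then shows that every zero diffusion limit of the two-component equations is a weak solution with no persistent point charge. For one component, the convergence to weak solutions goes back to \citet{ZM94}.

Consider next a finite system of charged planes moving under the exact force $K$. Their charge distributions in phase space form a weak solution with $\nu=0$. Suppose that the largest individual charge tends to zero, and that distinct planes share a position only on a set of times of measure zero. Then \eqref{eq:qn} holds. By Theorem \ref{thm:many}, every mean field limit of such systems is a weak solution, whatever the limiting initial measures. For one species, \citet{Hauray14} obtained a quantitative mean field limit when the limiting solution has a bounded spatial density.

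\begin{rem}
These results are consistent with the examples of \citet{MMZ94b}. They show that a sequence of weak solutions can lead to singular screening only if its members already carry point charges which do not vanish in the sense of \eqref{eq:qn}. Methods that smooth the kernel instead of the data do not produce weak solutions of \eqref{eq:VP}, and our stability theorems do not cover them.
\end{rem}

The bound \eqref{eq:dini} plays the part of the logarithmic decay of the vorticity in small discs, which \citet{Majda93} derived for nonnegative vortex sheets. That decay holds at each time and comes from the energy. Ours uses no energy and holds only after integration in time, as it must, since the initial datum may be a point charge. It rests on the repulsion between like charges, which has no counterpart for vortices, so we draw no conclusion about the Euler equations.

We make no claim of uniqueness. We also do not know whether the logarithm in \eqref{eq:dini} can be improved to a power of $r$, or whether Theorem \ref{thm:estimate} holds for more than two species.

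\appendix

\section{Auxiliary results}\label{app:aux}

We gather here three facts that do not involve the equations.

\begin{prop}\label{prop:path}
Let $a>0$, $\delta\ge0$ and $\xi\in C^1([0,T])$, and let $g$ be measurable with $|g|\le a$. Suppose that, for $s<t$,
\begin{align}
|\xi'(t)-\xi'(s)|&\le a(t-s)+\delta,\label{eq:H1}\\
\int_s^tg&\le|\xi'(s)|+|\xi'(t)|+\delta\qquad\text{if }|\xi|_D<\tfrac12\text{ on }[s,t].\label{eq:H2}
\end{align}
Put $J(r)=\int_0^Tg\,1_{\{|\xi|_D<r\}}\,dt$. Then, for $0<\eps<\frac12$,
$$
\int_\eps^{1/2}J(r)\,\frac{dr}{r}\le36aT+13\sqrt a+\frac{T\delta^2}{\eps}.
$$
\end{prop}

\begin{proof}
Since $J\le aT$, the range $\eps<r<\delta^2/a$ contributes at most $T\delta^2/\eps$. Let then $0<r<\frac12$ satisfy $\delta\le\sqrt{ar}$, and put $Z_r=\{t:|\xi(t)|_D=r\}$. By Sard's theorem we may discard a null set of $r$ and assume that $\xi'\ne0$ on $Z_r$. Then $Z_r$ is finite, the set $\{|\xi|_D<r\}$ has finitely many components, and each point of $Z_r$ is an endpoint of at most one of them.

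Let $I$ be a component and let $w$ be the larger value of $|\xi'|$ at its two endpoints. We claim that
\begin{equation}\label{eq:component}
\int_Ig\le\min\left(9\sqrt{ar},\ \frac{36ar}{w}\right).
\end{equation}
If $w<4\sqrt{ar}$, then \eqref{eq:H2} bounds the integral by $2w+\delta\le9\sqrt{ar}$, and the claim follows. Otherwise, set $\tau=4r/w\le\sqrt{r/a}$. Within time $\tau$ of the faster endpoint, \eqref{eq:H1} shows that $\xi'$ changes by at most $2\sqrt{ar}\le w/2$. If $I$ were longer than $\tau$, then $\xi$ would move by at least $2r$ between that endpoint and an interior point of $I$. This is impossible, because $\xi(I)$ lies in an open interval of length $2r$. Hence $\int_Ig\le a\tau=4ar/w\le\sqrt{ar}$, which proves \eqref{eq:component}.

Every component other than $[0,T]$ itself has an endpoint in $Z_r$. Therefore
$$
J(r)\le9\sqrt{ar}+36ar\sum_{t\in Z_r}\frac1{|\xi'(t)|}.
$$
By the area formula, the integral of the last sum over $0<r<\frac12$ is at most $T$. Since $\int_0^{1/2}9\sqrt{a/r}\,dr\le13\sqrt a$, the proof is complete.
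\end{proof}

\begin{prop}\label{prop:cont}
Let $\beta_n\to\beta$ be weakly convergent finite measures on $\Omega$, and suppose that $\beta(X_{t_0}\in x_0+\Lambda)=0$. Then both
$$
\left|\int eK(x-X_t)\,d\beta_n-\int eK(x_0-X_{t_0})\,d\beta\right|
\quad\text{and}\quad
\beta_n(|X_t-x_0|_D\le h)
$$
tend to zero, uniformly in $|t-t_0|\le h$ and $|x-x_0|\le h$, when one takes the upper limit in $n$ and then lets $h\to0$.
\end{prop}

\begin{proof}
Along any subsequence, if $t_n\to t_0$ and $x_n\to x_0$, then the image of $\beta_n$ under $(e,x_n-X_{t_n})$ converges weakly to the image of $\beta$ under $(e,x_0-X_{t_0})$. The limit gives no mass to $\{\pm1\}\times\Lambda$, and $K$ is bounded and continuous off $\Lambda$. Both assertions follow from the portmanteau theorem.
\end{proof}

\begin{prop}\label{prop:quantile}
Let $\alpha$ be a finite measure on $\Omega$, carried by paths on which $X'=V$ and $V$ is absolutely continuous with derivative $A$. Assume that $X$, $V$ and the measurable process $A$ are uniformly bounded. For $0<p<\alpha(\Omega)$, put
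$$
P(t)=\sup\left\{\int X_t\,d\theta:\ 0\le\theta\le\alpha,\ \theta(\Omega)=p\right\}.
$$
The supremum is attained by a measure $\theta_t$ carried by a set $\{X_t\ge c\}$, where $c$ depends on $t$ and $\alpha(X_t>c)\le p$. The function $P(t)+Ct^2$ is convex for some constant $C$, and
$$
P''(t)\ge\int A_t\,d\theta_t\qquad\text{for almost every }t.
$$
\end{prop}

\begin{proof}
Choose $c$ with $\alpha(X_t>c)\le p\le\alpha(X_t\ge c)$. Let $\theta_t$ be the restriction of $\alpha$ to $\{X_t>c\}$, plus the multiple of its restriction to $\{X_t=c\}$ that makes the mass equal to $p$. This is a maximizer.

The functions $s\mapsto\int X_s\,d\theta$ have second derivatives bounded uniformly in $\theta$, which gives the convexity. For almost every $t$, the function $P$ has a second order expansion at $t$, and $V'_t=A_t$ for $\alpha$-almost every path. At such a time, $s\mapsto\int X_s\,d\theta_t$ touches $P$ from below and has second derivative $\int A_t\,d\theta_t$, by dominated convergence.
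\end{proof}

\section{Proofs of the main results}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Fix a species with $m_i>0$, and let $(X,V)$ and $(\tilde X,\tilde V)$ be independent paths with law $\eta^i/m_i$. The difference $\xi=X-\tilde X$ is of class $C^1$ and satisfies $d\xi'=A\,dt+dW$, where
$$
A_t=\kappa_i\{E(t,X_t)-E(t,\tilde X_t)\},\qquad W=\sqrt{2\nu}\,(B-\tilde B).
$$
Set $a=|\kappa_i|M$, $g=H(\xi)A$ and
$$
Y_t=\int_0^tH(\xi)\,dW,\qquad\delta=2\sup_{t\le T}\max(|W_t|,|Y_t|).
$$
Doob's inequality gives $\mathbb E\,\delta^2\le128\nu T$. Clearly $|g|\le a$ and \eqref{eq:H1} holds.

To verify \eqref{eq:H2}, let $k\in\Lambda$ and $\psi_l(z)=\tanh(l(z-k))$. Then
$$
d\{\psi_l(\xi)\xi'\}=\psi_l'(\xi)\,\xi'^2\,dt+\psi_l(\xi)\,(A\,dt+dW),
$$
and the first term on the right is nonnegative. Let $l\to\infty$ along a subsequence for which the stochastic integrals converge uniformly, almost surely. Writing $Y^k_t=\int_0^t\sgn(\xi-k)\,dW$, we obtain, almost surely and for all $k$ and $s<t$,
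$$
\int_s^t\sgn(\xi-k)\,A\le|\xi'(s)|+|\xi'(t)|-(Y^k_t-Y^k_s).
$$
If $|\xi|_D<\frac12$ on $[s,t]$, then $H(\xi)=\sgn(\xi-k)$ there, for a single $k$. A continuous martingale is almost surely constant on every interval where its quadratic variation is constant, so $Y^k_t-Y^k_s=Y_t-Y_s$. This proves \eqref{eq:H2}.

Let $J_i$ be the function $J$ of Proposition \ref{prop:path} for this pair of paths. Since $\eps\ge\nu$, that proposition gives
$$
\mathbb E\int_\eps^{1/2}J_i(r)\,\frac{dr}{r}\le36|\kappa_i|MT+13\sqrt{|\kappa_i|M}+128T^2.
$$
Finally, by the definition of $G$,
$$
\int_0^TG(t,r)\,dt=\sum_{i:\,m_i>0}\frac{m_i^2}{|\kappa_i|}\,\mathbb E\,J_i(r),
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Fix $T$ and let $\eta_n\to\eta$ as in Lemma \ref{lem:compact}. It suffices to prove that, for almost every $t_0\in(0,T)$,
\begin{equation}\label{eq:goal}
V'_{t_0}=\kappa E(t_0,X_{t_0})\qquad\text{for $\eta$-almost every path},
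\end{equation}
and that both one-sided limits of $E(t_0,\cdot)$ vanish at each atom of $\rho_{t_0}$. Indeed, \eqref{eq:weak} then follows by differentiating $\phi(X_t,V_t)$ along the paths.

The derivative of a Lipschitz function vanishes almost everywhere on each of its level sets. Apply this to $X-\tilde X$ and then to $V-\tilde V$, for a pair of paths. By Fubini's theorem, almost every $t_0$ has two properties: $V'_{t_0}$ exists for $\eta$-almost every path, and for $\eta\otimes\eta$-almost every pair,
\begin{equation}\label{eq:jets}
X_{t_0}-\tilde X_{t_0}\in\Lambda\quad\Longrightarrow\quad V_{t_0}=\tilde V_{t_0}\ \text{ and }\ V'_{t_0}=\tilde V'_{t_0}.
\end{equation}
Fix such a time.

Consider first a path in the support of $\eta$ for which $X_{t_0}$ is not an atom of $\rho_{t_0}$. It is a uniform limit of paths of the same species that solve \eqref{eq:paths} with the fields $E_n$. Proposition \ref{prop:cont}, applied to $\eta_n$, gives $V_{t_0+h}-V_{t_0}=h\kappa E(t_0,X_{t_0})+o(h)$. So \eqref{eq:goal} holds for these paths.

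Now let $x_0$ be one of the countably many atoms of $\rho_{t_0}$, and let $\alpha$ be the restriction of $\eta$ to $\{X_{t_0}\in x_0+\Lambda\}$. By \eqref{eq:jets}, there are numbers $v_0$ and $a_0$ such that $V_{t_0}=v_0$ and $V'_{t_0}=a_0$, $\alpha$-almost everywhere. Put $E_\pm=E(t_0,x_0\pm)$. The proof will be complete once we show that
\begin{equation}\label{eq:zero}
a_0=E_+=E_-=0.
\end{equation}

We begin by isolating the particles that form the atom. Let $\alpha_n$ be the restriction of $\eta_n$ to
$$
\{|X_{t_0}-x_0|_D\le\delta_n,\ |V_{t_0}-v_0|\le\delta_n\}.
$$
For all but countably many fixed radii, such a set has an $\eta$-null boundary. A diagonal argument therefore provides $\delta_n\to0$ such that $\alpha_n\to\alpha$ and $\eta_n-\alpha_n\to\eta-\alpha$ weakly. On the circle, we translate each path of $\alpha_n$ and $\alpha$ by the integer that brings $X_{t_0}$ closest to $x_0$, which preserves the convergence $\alpha_n\to\alpha$. For small $h$ and then large $n$, the paths of $\alpha_n$ stay in
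$$
I_h=\{x:|x-x_0|\le(|v_0|+1)h\}
$$
during the times $|t-t_0|\le h$.

Let $\chi_{n,t}$ be the image of $e\alpha_n$ under $X_t$. Below, $\err$ stands for any quantity bounded in absolute value by $Cq_n(t)+\eps(h,n)$, uniformly in $|t-t_0|\le h$ and in the points of $I_h$, where $\lim_{h\to0}\limsup_n\eps(h,n)=0$. Apply Proposition \ref{prop:cont} to $\eta_n-\alpha_n$. Since $K(0)=0$, we find, for $x\in I_h$,
$$
E_n(t,x)=E(t_0,x_0)+\frac12\int\sgn(x-y)\,\chi_{n,t}(dy)+\err,\qquad\chi_{n,t}(\{x\})=\err.
$$
The total mass of $\chi_{n,t}$ does not depend on $t$ and tends to $E_+-E_-$. Hence
\begin{equation}\label{eq:local}
E_n(t,x)=E_+-\chi_{n,t}((x,\infty))+\err,\qquad x\in I_h.
\end{equation}

Choose a set of species to which $\alpha$ gives mass $\mu>0$, and let $0<p<\mu$. For large $n$, let $P_n$ and $\theta_{n,t}$ be given by Proposition \ref{prop:quantile} for the restriction of $\alpha_n$ to these species, with $A_t=\kappa E_n(t,X_t)$. Let $P$ be the corresponding function for $\alpha$. The number $P_n(t)$ is an integral of upper quantiles of weakly convergent measures with uniformly bounded supports, so $P_n(t)\to P(t)$. By dominated convergence,
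$$
\int\left|X_{t_0\pm h}-\left(x_0\pm v_0h+\tfrac12a_0h^2\right)\right|d\alpha=o(h^2).
$$
Writing $\Delta_hP=h^{-2}\{P(t_0+h)+P(t_0-h)-2P(t_0)\}$, we deduce that
\begin{equation}\label{eq:second}
\lim_{h\to0}\lim_{n\to\infty}\Delta_hP_n=pa_0.
\end{equation}
On the other hand, the convexity in Proposition \ref{prop:quantile} gives
\begin{equation}\label{eq:average}
\Delta_hP_n\ge\frac1{h^2}\int_{t_0-h}^{t_0+h}(h-|t-t_0|)\,P_n''(t)\,dt.
\end{equation}
The weight in this integral is a probability density. By \eqref{eq:qn}, the average of $\err$ against it vanishes when $n\to\infty$ and then $h\to0$. All of this also applies after the reflection $(x,v)\mapsto(-x,-v)$, which preserves the equations and replaces $(a_0,E_+,E_-)$ by $(-a_0,-E_-,-E_+)$.

Suppose that all the species present in $\alpha$ have the same sign. Take one of them, say $i$, and $p=\mu/3$. Let $\bar P_n$ and $\bar\theta_{n,t}$ be defined like $P_n$ and $\theta_{n,t}$, with $-X$ in place of $X$. Let $x$ and $y$ be the positions at time $t$ of paths chosen from $\theta_{n,t}$ and $\bar\theta_{n,t}$. Almost surely, species $i$ has $\alpha_n$-mass at most $p$ to the right of $x$ and at most $p$ to the left of $y$. For large $n$ it follows that $y\le x$, and that its mass in $[y,x]$ is at least $p+\err$. The $\alpha_n$-mass of the species of opposite sign tends to zero. Thus \eqref{eq:local} gives
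$$
\kappa_i\{E_n(t,x)-E_n(t,y)\}=\kappa_i\,\chi_{n,t}([y,x])+\err\ge|\kappa_i|p+\err.
$$
By Proposition \ref{prop:quantile}, $P_n''+\bar P_n''\ge|\kappa_i|p^2+\err$ almost everywhere. Adding \eqref{eq:second} and \eqref{eq:average} to their reflected versions, we get $pa_0-pa_0\ge|\kappa_i|p^2$, a contradiction.

Both signs are therefore present in $\alpha$. Put $\kappa_*=\min_i|\kappa_i|$ and $\kappa^*=\max_i|\kappa_i|$. If $E_+\ge0$, choose the set of all positive species. For $\theta_{n,t}$-almost every path we then have $\chi_{n,t}((X_t,\infty))\le p$, and so $E_n(t,X_t)\ge E_+-p+\err$. If $E_+<0$, choose the set of all negative species. Then $\chi_{n,t}((X_t,\infty))\ge-p$, and so $E_n(t,X_t)\le E_++p+\err$. In either case,
$$
P_n''(t)\ge p\left(\kappa_*|E_+|-\kappa^*p\right)+\err
$$
almost everywhere. From \eqref{eq:second} and \eqref{eq:average}, and letting $p\to0$, we obtain $a_0\ge\kappa_*|E_+|$. By reflection, $-a_0\ge\kappa_*|E_-|$. These two inequalities prove \eqref{eq:zero}.
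\end{proof}

\section{Failure of stability in the presence of point charges}\label{app:example}

Here is an elementary instance of the phenomenon discovered by \citet{MMZ94b}. On the line, take $\kappa_1=1$, $\kappa_2=-1$ and $\nu=0$. Start three point charges at rest: a charge $2$ at $x_+=1/n$, a charge $-1$ at $x_-=0$, and a charge $1$ at $z=-1$. With $\xi=x_+-x_-$, and as long as $z$ is to the left of the other two, the equations of motion are
$$
x_+''=\tfrac12-\tfrac12\sgn\xi,\qquad x_-''=-\tfrac12+\sgn\xi,\qquad z''=-\tfrac12.
$$
Hence $\xi''=1-\frac32\sgn\xi$, so $\xi$ oscillates between $1/n$ and $-1/(5n)$, while $(2x_++x_-)''=\frac12$. In particular $z$ stays to the left forever, and we have a global weak solution.

As $n\to\infty$, both $x_+$ and $x_-$ converge, with their velocities, to $t^2/12$. The limiting field at that point is $\frac12$. The negative charge has acceleration $\frac16$, whereas \eqref{eq:weak} requires $-\frac12$. The limit is therefore not a weak solution, and Theorems \ref{thm:two} and \ref{thm:many} fail without \eqref{eq:qn}. The limiting initial datum nevertheless admits a weak solution, by Theorem \ref{thm:existence}.

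\end{document}
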